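\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Complexity of Optimal Pilot and Payload Power Control in Multi-Cell Massive MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies joint pilot and data power control in the uplink of a massive multiple-input multiple-output (MIMO) network with $L$ cells and an energy budget per user. For one cell, Cheng, Bj\"ornson, and Larsson showed that the weighted sum spectral efficiency (SE) can be maximized in polynomial time, and they left the multi-cell case open. We determine the complexity of this problem for every $L$, for both maximum ratio combining and zero-forcing. Without pilot reuse, the global optimum can be found in polynomial time for every fixed $L$, with arbitrary channel gains and no convexity assumption. With pilot reuse, the problem is NP-hard already for two cells and equal weights, but it has a fully polynomial-time approximation scheme for every fixed $L$. The exponents of both algorithms are linear in $L$, which is optimal under the exponential time hypothesis. We also prove that weighted max-min power control, which is a geometric program for maximum ratio combining, is NP-hard for zero-forcing with six cells.
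\end{abstract}

\begin{IEEEkeywords}
massive MIMO, power control, pilot contamination, global optimization, computational complexity
\end{IEEEkeywords}

\section{Introduction}
\subsection{Background and Motivation}
A user in a massive MIMO uplink must divide its energy between a pilot, which determines the quality of its channel estimate, and the payload, which interferes with everybody else. Cheng, Bj\"ornson, and Larsson \cite{CBL} found the optimal division in a single cell. Their Theorem~6 and Corollary~1 turn weighted sum SE maximization into a convex program, for maximum ratio combining (MRC) and zero-forcing (ZF) respectively. This is remarkable because sum-rate power control is NP-hard in general \cite{LZ08}.

The reformulation relies on all users seeing the same interference level. This fails as soon as there are two base stations (BSs), and reusing pilots between cells adds coherent interference as well. The multi-cell problem is posed as future work in \cite{CBL}.

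\subsection{Related Work and Our Contributions}
Van Chien \emph{et al.} \cite{VC20} give an algorithm that finds a stationary point of the multi-cell sum SE over pilot and data powers. They note that the method of \cite{CBL} does not extend, and that branch-and-bound is exponential in the number of users. For ZF, the joint power control in \cite{GBL} reaches only local optima, because the constraints are signomial. The same holds for the max-min design in \cite{VC18}, where the pilot sequences are also variables. In \cite{CPS,KC}, the sum rate is globally maximized over the data powers, provided that the network satisfies a convexity condition.

The known hardness results let either the number of receivers grow \cite{LZ08}, or the number of subcarriers that share a power budget \cite{HL}; see \cite{LZ09} for approximation algorithms in the latter setting. They do not cover a few BSs that serve many users on one carrier. To our knowledge, the following questions have been open:
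\begin{enumerate}
\item Can the global optimum be found efficiently when there is more than one cell?
\item If there is an obstacle, is it inter-cell interference or pilot contamination?
\item How must the running time depend on the number of cells?
\end{enumerate}
We answer them for both detectors. Let $n$ be the input length and $\eps$ the relative accuracy.
\begin{enumerate}
\item Without pilot reuse, the weighted sum SE can be maximized in time $(n+\log\frac1\eps)^{O(L)}$ (Theorem~\ref{exact}). The case $L=1$ is the polynomial-time result of \cite{CBL}.
\item With pilot reuse, the problem is NP-hard for $L=2$ (Theorem~\ref{hard}). It can nevertheless be solved in time $(n/\eps)^{O(L)}$ (Theorem~\ref{fptas}).
\item Under the exponential time hypothesis (ETH), neither exponent can be reduced to $o(L)$ (Theorem~\ref{eth}).
\end{enumerate}
We also show that max-min power control with ZF is NP-hard (Theorem~\ref{maxmin}), and we extend Theorem~\ref{exact} to a class of correlated channels. Table~\ref{tab} gives an overview. All results concern worst-case complexity. The polynomials have high degree, and we make no claim of real-time performance.

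\begin{table}[t]
\caption{\label{tab}Joint Pilot and Data Power Control With Several Cells}
\centering
\begin{tabular}{|l|l|l|}\hline
Problem & Earlier work & This work\\\hline
Sum SE, no reuse, fixed $L$ & convex if $L=1$ \cite{CBL} & polynomial time\\\hline
Sum SE, reuse, fixed $L\ge2$ & stationary point \cite{VC20} & NP-hard; approximation scheme\\\hline
Sum SE, growing $L$ & NP-hard for known channels \cite{LZ08} & exponent $\Theta(L)$ under ETH\\\hline
Max-min, ZF, reuse, fixed $L$ & local optimum \cite{GBL} & NP-hard if $L\ge6$; approximation scheme\\\hline
\end{tabular}
\end{table}

Several of our tools are borrowed. Interference prices appear in \cite{HBH}, cell enumeration for non-convex problems of fixed rank in \cite{FFL}, and dynamic programming with rounding in \cite{IK}. The use of Sidon sets to encode a clique in few continuous variables follows \cite{FGHS}.

Section~\ref{model} describes the model and Section~\ref{length} removes the pilot length from the problem. Sections~\ref{sum} and \ref{min} treat the sum SE and the minimum SE. Section~\ref{corr} considers correlated fading, and Section~\ref{concl} concludes.

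\section{System Model}\label{model}
There are $L$ BSs with $M$ antennas each, and $N$ single-antenna users in total. User $k$ is served by BS $\ell(k)$, and cell $l$ has $K_l$ users. The channel from user $k$ to BS $l$ is independent Rayleigh fading with noise-normalized variance $\beta_k^l\ge0$, where $\beta_k^{\ell(k)}>0$.

Each user has been assigned one of $P$ orthogonal pilots. Every pilot is in use, and users in the same cell have different pilots. The set $\cP_k$ contains the users with the same pilot as $k$, including $k$, so $|\cP_k|\le L$. There is \emph{no pilot reuse} if $P=N$. The coherence interval has $T$ symbols, and the pilot length satisfies $P\le\tau_p<T$. As in \cite{CBL}, the pilot and data powers obey
\begin{equation}\label{budget}
\tau_pp_p^k+(T-\tau_p)p_d^k\le E_k,\qquad p_p^k,p_d^k\ge0 .
\end{equation}

\subsection{Achievable SE With Linear Detection}
For MRC, let $G_l=M$ and $z_j^l=0$. For ZF, let $G_l=M-K_l\ge1$, and let $z_j^l$ be $1$ if the pilot of user $j$ is used in cell $l$ and $0$ otherwise. With minimum mean-squared error channel estimation, the standard achievable SE of user $k$ in cell $l$ \cite[Ch.~4]{book}, \cite{VC20} is $R_k=(1-\tau_p/T)\log_2(1+\SINR_k)$, where
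\begin{equation}\label{raw}
\SINR_k=\frac{G_lp_d^k\gamma_k^l}{1+\sum_jp_d^j(\beta_j^l-z_j^l\gamma_j^l)+G_l\sum_{j\in\cP_k\setminus\{k\}}p_d^j\gamma_j^l},
\qquad
\gamma_j^l=\frac{\tau_pp_p^j(\beta_j^l)^2}{1+\sum_{i\in\cP_j}\tau_pp_p^i\beta_i^l}.
\end{equation}
For $L=1$ these are the expressions in \cite[Lemmas 1 and 2]{CBL}. We use the two objectives of that paper, with weights $w_k>0$: the sum $\sum_kw_kR_k$, and the minimum of $(1-\tau_p/T)\log_2(1+w_k\SINR_k)$ over $k$.

\subsection{Measures of Complexity}
All data are rational numbers written in binary, with total length $n\ge\max(N,L)$. A feasible allocation is \emph{$\eps$-optimal} if its objective is at least $1-\eps$ times the global maximum. A problem is \emph{solved in polynomial time} if such an allocation is found in time polynomial in $n$ and $\log(1/\eps)$. This is the sense in which convex programs are solved. The problem is \emph{NP-hard} if such an algorithm would imply $\mathrm{P}=\mathrm{NP}$. A fully polynomial-time approximation scheme may take time polynomial in $n$ and $1/\eps$.

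\section{Optimal Pilot Length}\label{length}
Put $D=T-\tau_p$ and $b_k^l=E_k\beta_k^l$, and write $b_k=b_k^{\ell(k)}$. Let $u_k=Dp_d^k/E_k$ and $v_k=\tau_pp_p^k/E_k$ be the fractions of energy spent on data and pilots. Then \eqref{budget} reads $u_k,v_k\ge0$, $u_k+v_k\le1$. For $l=\ell(k)$, \eqref{raw} becomes
\begin{equation}\label{sinr}
\SINR_k=\frac{G_lu_kv_kb_k^2}{W_k^lI_l+G_l\sum_{j\in\cP_k\setminus\{k\}}u_jv_j(b_j^l)^2},
\end{equation}
where
\begin{equation}\label{level}
W_j^l=1+\sum_{i\in\cP_j}v_ib_i^l,\qquad
I_l=D+\sum_ju_jb_j^l\Big(1-z_j^l\frac{v_jb_j^l}{W_j^l}\Big).
\end{equation}
We call $I_l$ the \emph{interference level} at BS $l$. The argument of \cite[Theorem 1]{CBL} carries over.

\begin{lemma}\label{tau}
For both objectives, $\tau_p=P$ is optimal.
\end{lemma}
\begin{proof}
For fixed $u$ and $v$, each weighted or unweighted SINR has the form $s=a/(cD+c')$ with $a,c'\ge0$ and $c>0$. The derivative of $D\ln(1+s)$ with respect to $D$ is at least $\ln(1+s)-s/(1+s)\ge0$.
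\end{proof}

From now on $D=T-P\ge1$, and the objectives are
\begin{equation}
F=\sum_kw_k\ln(1+\SINR_k)\qquad\text{and}\qquad\min_kw_k\SINR_k .
\end{equation}
The maximum of $F$ is denoted by $F^*$. Both maxima lie between $2^{-O(n)}$ and $2^{O(n)}$; for the lower bound take all $u_k=v_k=1/2$. A user is \emph{silent} if $u_k=v_k=0$.

\begin{lemma}\label{mono}
(a) Silencing a user does not decrease any other SINR.
(b) If every variable is multiplied by a factor in $[1/(1+\eta),1]$, then no SINR falls by more than the factor $(1+\eta)^3$.
(c) If all other users in $\cP_k$ are silent, then raising $v_k$ to $1-u_k$ decreases no SINR.
\end{lemma}
\begin{proof}
We have $1-v_jb_j^l/W_j^l=A/(A+v_jb_j^l)$ with $A=1+\sum_{i\in\cP_j\setminus\{j\}}v_ib_i^l$. This ratio increases with $A$, which gives (a). In (b) the ratio, and hence $I_l$, grows by at most the factor $1+\eta$. The other terms in the denominator of \eqref{sinr} do not grow, and the numerator falls by at most $(1+\eta)^2$. In (c), $v_k/(1+v_kb_k)$ increases and no $I_l$ increases.
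\end{proof}

\section{Joint Pilot and Data Power Control for Weighted Sum SE}\label{sum}
\subsection{Weighted Sum SE Without Pilot Reuse}\label{noreuse}
By Lemma~\ref{mono}(c) we may take $v_k=1-u_k$. With $\alpha_k=1+1/b_k$, we then have
\begin{equation}\label{xh}
\SINR_k=\frac{x_k(u_k)}{I_{\ell(k)}},\qquad x_k(u)=G_{\ell(k)}b_k\frac{u(1-u)}{\alpha_k-u},\qquad I_l=D+\sum_jh_j^l(u_j).
\end{equation}
Here $h_j^l(u)=u/(\alpha_j-u)$ if the detector is ZF and $l=\ell(j)$, and $h_j^l(u)=b_j^lu$ otherwise.

We first show that the optimum is determined by $2L$ numbers, however many users there are. For levels $I\in(0,\infty)^L$ and prices $\lambda\in[0,\infty)^L$, define
\begin{equation}
f_k(u;I,\lambda)=w_k\ln\Big(1+\frac{x_k(u)}{I_{\ell(k)}}\Big)-\sum_l\lambda_lh_k^l(u),\qquad0\le u\le1 .
\end{equation}
Primes denote derivatives in $u$, and $d(u)=\min(u,1-u)$. The essential feature of the next bound is that it does not depend on any parameter.

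\begin{lemma}\label{curv}
For $0<u<1$ we have $f_k''<0$ and $|f_k'''|\le3|f_k''|/d(u)$.
\end{lemma}
\begin{proof}
We drop the indices. Write $1+x/I=Q(u)/(I(\alpha-u))$, where $Q(u)=I(\alpha-u)+Gbu(1-u)$. The concave quadratic $Q$ is positive at $0$ and $1$ and negative at $\alpha$. Its roots therefore satisfy $\alpha^-<0$ and $1<\alpha^+<\alpha$. Hence
\[
-\big(\ln(1+x/I)\big)''=\frac1{(u-\alpha^-)^2}+\frac1{(\alpha^+-u)^2}-\frac1{(\alpha-u)^2}
=\frac1{(u-\alpha^-)^2}+\int_{\alpha^+}^{\alpha}\frac{2\,\mathrm{d}a}{(a-u)^3}.
\]
Each $(h_k^l)''$ is either $0$ or $2\alpha/(\alpha-u)^3$. Thus $-f_k''$ is a positive mixture of functions $\phi(u)=|u-a|^{-i}$ with $i\in\{2,3\}$ and $a\notin[0,1]$. Each of these satisfies $|\phi'|\le3\phi/d(u)$.
\end{proof}

Let $U_k(I,\lambda)$ be the unique maximizer of $f_k$ on $[0,1]$.

\begin{proposition}\label{struct}
If $u^*$ maximizes $F$, then there are $I^*>0$ and $\lambda^*\ge0$ with $u_k^*=U_k(I^*,\lambda^*)$ for all $k$.
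\end{proposition}
\begin{proof}
Let $I^*$ be the levels produced by $u^*$, and let
\[
\lambda_l^*=\sum_{k:\ell(k)=l}\frac{w_kx_k(u_k^*)}{I_l^*\,(I_l^*+x_k(u_k^*))}.
\]
The chain rule gives $\partial F/\partial u_k=f_k'(u_k^*;I^*,\lambda^*)$ at $u^*$. So $u_k^*$ satisfies the first-order condition for maximizing $f_k$ on $[0,1]$, and $f_k$ is strictly concave.
\end{proof}

It remains to search over $(I,\lambda)$. A grid would cost a power of $1/\eps$. Exact elimination is also unsuitable, since a sum of $N$ algebraic functions can have degree exponential in $N$. We avoid both difficulties by replacing $U_k$ with a Newton iterate, viewed as a rational function of $(I,\lambda)$. Accuracy $2^{-m}$ takes only $\lceil\log_2m\rceil$ steps, so the degree is polynomial in $m$.

\begin{lemma}\label{newton}
Let $m\ge2$. In time $(n+m)^{O(L)}$ one can compute points $0<g_1<\dots<g_q<1$ with $q=O(m)$, and rational functions $U_{k,0},\dots,U_{k,q}$ of $(I,\lambda)$ whose degrees and coefficient lengths are $(n+m)^{O(1)}$, with the following property. If $I>0$, $\lambda\ge0$, and exactly $j$ of the numbers $f_k'(g_i;I,\lambda)$ are positive, then the denominator of $U_{k,j}$ is nonzero at $(I,\lambda)$, and
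\[
U_{k,j}(I,\lambda)\in[0,1],\qquad|U_{k,j}(I,\lambda)-U_k(I,\lambda)|\le2^{-m}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{appnewton}.
\end{proof}

We use the following result from real algebraic geometry \cite[Ch.~13]{BPR}. Given $s$ polynomials of degree at most $\Delta\ge2$ in $r$ variables, with integer coefficients of at most $B$ bits, all sign vectors that they attain on $\mathbb R^r$ can be listed in $B^{O(1)}(s\Delta)^{O(r)}$ bit operations. In particular, one can decide within this time whether a system of such inequalities has a solution.

\begin{theorem}\label{exact}
Without pilot reuse, and for both MRC and ZF, an $\eps$-optimal allocation for the weighted sum SE can be found in $(n+\log(1/\eps))^{O(L)}$ bit operations.
\end{theorem}
\begin{proof}
Let $m=Cn+\lceil\log_2(1/\eps)\rceil$ for a large absolute constant $C$.

\emph{Step 1: remove the logarithms.} Choose an integer $\mu=O(n)$ such that $1+\SINR_k\le2^\mu$ always holds. For $1\le y\le2^\mu$, the numbers
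\[
\rho_0=\frac y{y+1},\qquad\rho_i=\frac{y+2^{i-1}}{y+2^i}\quad(1\le i\le\mu),\qquad\rho_{\mu+1}=\frac{y+2^\mu}{2^{\mu+1}}
\]
lie in $[1/2,1]$, and their product is $y/2^{\mu+1}$. Hence the rational function $\Lambda(y)=-\sum_i\sum_{t=1}^m(1-\rho_i)^t/t$ is within $(\mu+2)2^{-m}$ of $\ln y-(\mu+1)\ln2$. It follows that $\hat F(u)=\sum_kw_k\Lambda(1+\SINR_k(u))$ equals $F(u)$ plus a constant, up to an error $2^{O(n)-m}$, on all of $[0,1]^N$.

\emph{Step 2: divide the parameter space.} After multiplication by its positive denominator, each $f_k'(g_i;I,\lambda)$ is a polynomial of bounded degree in $2L$ variables. List the sign vectors of these $Nq$ polynomials together with $I_l$ and $\lambda_l$. This splits $\{I>0,\lambda\ge0\}$ into $(n+m)^{O(L)}$ regions. In each region, the index $j=j_k$ of Lemma~\ref{newton} is constant for every $k$. On that region put
\[
\hat u(I,\lambda)=(U_{1,j_1},\dots,U_{N,j_N})\in[0,1]^N .
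\]
The function $\hat F(\hat u(I,\lambda))$ is obtained by inserting the $U_{k,j_k}$ into an arithmetic formula of size $(n+m)^{O(1)}$, in which no divisor vanishes on the region. It is therefore a ratio of polynomials with degrees and coefficient lengths $(n+m)^{O(1)}$, and it can be expanded in time $(n+m)^{O(L)}$.

\emph{Step 3: search.} For a rational threshold $y$, we can now decide whether a region contains a point with $\hat F(\hat u)\ge y$. Bisection gives a region and an attainable $y$ within $2^{-m}$ of the supremum over all regions. Next, for $k=1,\dots,N$ in turn, add a constraint that confines $\hat u_k$ to an interval. Start with $[0,1]$ and halve it $m$ times, always keeping the system solvable. Output the left endpoints. In total we solve $(n+m)^{O(L)}$ systems, each in time $(n+m)^{O(L)}$.

The output is feasible and is within $2^{-m}$, in every coordinate, of a point with $\hat F\ge y$. By Proposition~\ref{struct} and Lemma~\ref{newton}, some $\hat u(I,\lambda)$ is equally close to a global maximizer. The partial derivatives of $F$ are bounded by $2^{O(n)}$, so the output has value at least $F^*-2^{O(n)-m}$. Since $F^*\ge2^{-O(n)}$, this is at least $(1-\eps)F^*$.
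\end{proof}

\subsection{Weighted Sum SE With Pilot Reuse}
It is natural to ask whether Theorem~\ref{exact} survives pilot reuse. Unless $\mathrm P=\mathrm{NP}$, it does not, even in a very symmetric network.

\begin{theorem}\label{hard}
For both MRC and ZF, maximizing the sum SE is NP-hard for $L=2$. This holds even if all weights and all budgets are equal, $M$ is polynomial in $N$, and each user's gain to its own BS is twice its gain to the other BS.
\end{theorem}
\begin{proof}
See Appendix~\ref{apphard}.
\end{proof}

Adding isolated cells extends the theorem to every $L\ge2$. The reduction uses an exponentially small $\eps$, and the next result shows that this cannot be avoided.

\begin{theorem}\label{fptas}
For any pilot assignment, either detector, and either objective, an $\eps$-optimal allocation can be found in $(n/\eps)^{O(L)}$ bit operations.
\end{theorem}
\begin{proof}
Let $\eta=1/\lceil7/\eps\rceil$. We first treat the sum SE.

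\emph{Step 1: discretize.} In an optimal allocation, silence every user that contributes less than $\eta F^*/N$. By Lemma~\ref{mono}(a) this loses at most $\eta F^*$. Since $\SINR_k\le Mu_kv_kb_k^2$, each remaining user has $u_k,v_k\ge\eta2^{-O(n)}$. Round these variables down to powers of $1/(1+\eta)$. By Lemma~\ref{mono}(b) and the inequality $\ln(1+cs)\ge c\ln(1+s)$ for $0\le c\le1$, this loses at most the factor $(1+\eta)^3$. Each variable now lies in a known set of $(n/\eta)^{O(1)}$ values.

A \emph{configuration} $c$ of pilot $t$ is a feasible choice of such values for the at most $L$ users of that pilot. There are $(n/\eta)^{O(L)}$ configurations. By \eqref{level}, $I_l=D+\sum_tH_t^l(c_t)$, where $H_t^l\ge0$ depends only on the configuration $c_t$ of pilot $t$.

\emph{Step 2: guess the levels.} Enumerate all vectors $\hat I$ with entries of the form $D(1+\eta)^i\le2^{O(n)}$, $i\ge0$. There are $(n/\eta)^{O(L)}$ of them. Given $\hat I$, the \emph{profit} of a configuration is the contribution of its users to $F$ when $I$ is replaced by $\hat I$ in \eqref{sinr}. We compute it from below with relative error at most $\eta$. Its \emph{size} at BS $l$ is $s_t^l(c)=\lfloor PH_t^l(c)/(\eta\hat I_l)\rfloor$. Maximize the total profit subject to
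\begin{equation}\label{knap}
\sum_ts_t^l(c_t)\le\frac{P(\hat I_l-D)}{\eta\hat I_l},\qquad l=1,\dots,L .
\end{equation}
Dynamic programming over the pilots does this with at most $(P/\eta+1)^L$ states, namely the vectors of accumulated sizes. Output the solution with the largest profit over all $\hat I$.

Every solution of \eqref{knap} has $I_l\le(1+\eta)\hat I_l$, so its true value is at least its profit divided by $1+\eta$. Conversely, the allocation from Step 1 satisfies \eqref{knap} for a guess with $I_l\le\hat I_l\le(1+\eta)I_l$. Its profit is then at least $(1-\eta)/(1+\eta)$ times its true value. The output therefore achieves $(1-\eta)^2(1+\eta)^{-5}F^*\ge(1-\eps)F^*$.

For the max-min objective, every optimal allocation already has $u_k,v_k\ge2^{-O(n)}$, so nobody is silenced. Define the profit as the smallest $w_k\SINR_k$ on the pilot, and combine profits by taking minima instead of sums. The rest is unchanged.
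\end{proof}

The proof uses only that feasibility is preserved when a user lowers its powers. It therefore also applies to the peak power constraints of \cite{VC20}.

\subsection{Dependence on the Number of Cells}
ETH states that 3-SAT with $\nu$ variables cannot be solved in time $2^{o(\nu)}$. It implies that no algorithm decides whether a graph with $\nu$ vertices has a clique of size $r$ in time $\psi(r)\nu^{o(r)}$, for any computable $\psi$ \cite{CHKX}.

\begin{theorem}\label{eth}
Assume ETH. For either detector, no algorithm finds an $\eps$-optimal allocation for the weighted sum SE in time $\psi(L)(n/\eps)^{o(L)}$ with $\psi$ computable. This holds even without pilot reuse.
\end{theorem}
\begin{proof}
See Appendix~\ref{appeth}.
\end{proof}

Hence the exponents in Theorems~\ref{exact} and \ref{fptas} are optimal up to a constant factor. Unlike Theorem~\ref{hard}, this lower bound uses unequal weights and strong cross gains.

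\section{Joint Pilot and Data Power Control for Weighted Minimum SE}\label{min}
For MRC, the reciprocal of \eqref{sinr} is a posynomial in $(u,v)$. The max-min problem is thus a geometric program for every $L$, just as in \cite[Sec.~IV-A]{CBL}. For ZF without pilot reuse, $x_k$ in \eqref{xh} is concave and $I_l$ is convex in $u$, so meeting given SINR targets is a convex feasibility problem.

In a single cell the two detectors have the same max-min optimal powers \cite[Theorem 3]{CBL}. With pilot reuse they differ even in complexity.

\begin{theorem}\label{maxmin}
With ZF and pilot reuse, maximizing $\min_kw_k\SINR_k$ is NP-hard for $L=6$.
\end{theorem}
\begin{proof}
See Appendix~\ref{appmin}.
\end{proof}

Again, isolated cells extend this to all larger $L$. Theorem~\ref{fptas} gives an approximation scheme for every fixed $L$.

\section{Extension to Correlated Fading Channels}\label{corr}
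Section VI of \cite{CBL} considers one cell with MRC and element-wise channel estimation, where user $k$ has a covariance matrix $\mathbf R_k$ with diagonal entries $\beta_k$. The sum SE problem is left open there. In our variables, the SINR of \cite[Lemma 6]{CBL} is
\[
\SINR_k=\frac{Mu_kv_kb_k^2}{B+v_kb_kA_k},\qquad B=D+\frac{\operatorname{tr}\mathbf S}{M},\qquad A_k=D+\frac{\operatorname{tr}(\mathbf S\mathbf R_k)}{M\beta_k},\qquad\mathbf S=\sum_ju_jE_j\mathbf R_j .
\]

\begin{corollary}
If $\mathbf R_1,\dots,\mathbf R_N$ span a real vector space of dimension $r$, then an $\eps$-optimal allocation for the weighted sum SE can be found in time $(n+\log(1/\eps))^{O(r)}$.
\end{corollary}
\begin{proof}
As before, $\tau_p=N$ and $v_k=1-u_k$ are optimal. Let $y=\sum_ju_jc_j\in\mathbb R^r$ be the coordinates of $\mathbf S$ in a basis chosen among the $\mathbf R_j$. Then $B$ and $A_k$ are affine in $y$. Use $y$ in place of $I$, restricted to $B>0$ and all $A_k>0$, and let $\lambda$ range over $\mathbb R^r$. Put
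\[
f_k(u;y,\lambda)=w_k\ln\Big(1+\frac{Mb_k}{A_k}\,\frac{u(1-u)}{\alpha-u}\Big)-u\lambda^Tc_k,\qquad\alpha=1+\frac{B}{b_kA_k}>1 .
\]
Lemma~\ref{curv} holds with the same proof; the sign of $\lambda$ is irrelevant because the price term is linear in $u$. Proposition~\ref{struct} holds with $\lambda^*=-\nabla_yF$. Finally, $f_k'$ is a rational function of bounded degree in $(u,y,\lambda)$ with coefficients of length $n^{O(1)}$. The proofs of Lemma~\ref{newton} and Theorem~\ref{exact} therefore apply with $2r$ parameters.
\end{proof}

This covers, for example, users that fall into a fixed number of clusters with proportional covariance matrices.

\section{Conclusion}\label{concl}
We have classified the complexity of joint pilot and data power control for the weighted sum SE. For any fixed number of cells, inter-cell interference alone leaves the problem solvable in polynomial time. Pilot contamination makes it NP-hard with two cells, although an approximation scheme remains. Under ETH, the exponent of the running time must grow linearly with the number of cells.

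For the max-min problem with ZF and pilot reuse, we have not settled exact solvability when $2\le L\le5$. We have also taken the pilot assignment as given.

\appendices
\section{Proof of Lemma~\ref{newton}}\label{appnewton}
Divide each interval $[2^{-i-1},2^{-i}]$, $1\le i<m$, into $32$ equal parts. Let the $g_i$ be the resulting points together with their reflections about $1/2$. Fix $k$, and write $f=f_k$ and $U=U_k(I,\lambda)$. Recall that $f'$ is strictly decreasing.

If $j=0$, then $U\le g_1=2^{-m}$, and we set $U_{k,0}=0$. If $j=q$, then $U\ge1-2^{-m}$, and we set $U_{k,q}=1$. Otherwise $g_j<U\le g_{j+1}$ and $f'(U)=0$. With $d=d(U)$, the choice of grid gives $|g_j-U|\le d/32$. Let $U_{k,j}$ be the result of $\lceil\log_2m\rceil$ Newton steps $u\mapsto u^+=u-f'(u)/f''(u)$, starting from $g_j$.

On $[U-d/32,U+d/32]$, Lemma~\ref{curv} gives $|(\ln|f''|)'|\le4/d$. Suppose that $e=|u-U|\le d/32$. For some $\xi$ between $u$ and $U$,
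\[
|u^+-U|=e\,\Big|1-\frac{f''(\xi)}{f''(u)}\Big|\le e\big(\exp(4e/d)-1\big)\le\frac{8e^2}d .
\]
Thus $8e/d$ starts at no more than $1/4$ and is at least squared in every step. The iterates stay in the interval, and the final error is below $2^{-m}$.

The Newton map is a ratio of two integer polynomials in $(u,I,\lambda)$. Their degrees are bounded by an absolute constant and their coefficients have $O(n)$ bits. The denominator does not vanish for $0<u<1$, $I>0$, $\lambda\ge0$. Substituting a fraction for $u$ and clearing denominators keeps the denominator nonzero and multiplies the degree by a constant. If $s$ is the logarithm of the sum of the absolute values of the coefficients, the substitution replaces $s$ by $O(s+n)$. After $\lceil\log_2m\rceil$ steps, the degrees and coefficient lengths are therefore $(n+m)^{O(1)}$. There are $2L$ variables, so the expansion takes time $(n+m)^{O(L)}$. \hfill$\square$

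\section{Proof of Theorem~\ref{hard}}\label{apphard}
Given positive integers $a_1,\dots,a_K$ with $K\ge4$ even, it is NP-complete to decide whether some $\sigma\in\{\pm1\}^K$ satisfies $\sum_t\sigma_t=0$ and $\sum_t\sigma_ta_t=0$ \cite[SP12]{GJ}. We call $\sigma$ \emph{balanced} if it satisfies the first equation, and a \emph{solution} if it satisfies both.

Label the two cells $\pm1$. Each has one user on each of $K$ pilots. Take $D=1$, with unit weights and budgets. Both users of pilot $t$ have gain $\delta(1+\theta_t)$ to their own BS and half of this to the other BS. Set
\[
\theta_t=\eta a_t,\qquad\delta=K^{-c},\qquad\eta=\frac{\delta}{K^{c'}\max_ta_t^3},\qquad S=10^4,\qquad G_{\pm1}=G=4S/\delta^2,
\]
where $c$ and $c'$ are sufficiently large absolute constants. Thus $M$ is $G$ or $G+K$, which is polynomial in $K$.

\emph{Step 1: one active user per pilot.} Consider a pilot. Let $X\ge Y$ be the values of $Gu_kv_kb_k^2$ for its two users. Their SINRs are $X/(Z_1+Y/4)$ and $Y/(Z_2+X/4)$, where each $Z_i$ is a product $W_k^lI_l$ and lies in $[1,2]$.

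If $X\ge48$, silence the second user. The first SINR becomes at least $X/Z_1$, and
\[
\frac{1+X/Z_1}{1+X/(Z_1+Y/4)}=1+\frac{XY}{4Z_1(Z_1+X+Y/4)}\ge1+\frac Y{12}\ge1+\frac{Y}{Z_2+X/4}.
\]
By Lemma~\ref{mono}(a), $F$ does not decrease.

If $X<48$, the two users contribute at most $2\ln49$. Silence both, and then give one of them $u=v=1/2$. It contributes at least $\ln5001>2\ln49+0.7$. Reactivating it raises each $I_l$ by at most $\delta$, so the other users lose at most $2K\delta<0.7$.

Hence any allocation can be changed in polynomial time, without decreasing $F$, so that pilot $t$ is active only in one cell $\sigma_t$. By Lemma~\ref{mono}(c), $F^*=\max_\sigma V_\sigma$. Here $V_\sigma(\delta,\theta)$ is the maximum over $u\in[0,1]^K$ of
\[
F_\sigma=\sum_t\ln\bigg(1+\frac{4S(1+\theta_t)^2u_t(1-u_t)}{\big(1+(1-u_t)\delta(1+\theta_t)\big)I_{\sigma_t}}\bigg),
\]
with
\[
I_l=1+\sum_j\frac{u_jb_j^l}{1+z(1-u_j)b_j^l},\qquad b_j^l=\delta(1+\theta_j)\frac{3+l\sigma_j}4,
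\]
and $z=0$ for MRC, $z=1$ for ZF.

\emph{Step 2: expansion in $\delta$.} In these formulas, regard $\delta\in[0,K^{-c}]$ and $\theta\in[0,1]^K$ as free parameters. All denominators and all arguments of logarithms are at least $1$. So the partial derivatives of $F_\sigma$ of any fixed order are bounded by $K^{O(1)}$, with an exponent that does not depend on $c$.

At $\delta=0$, the gradient in $u$ vanishes at $u=(1/2,\dots,1/2)$, and the Hessian in $u$ is everywhere diagonal with entries at most $-2$. For large $c$, the Hessian therefore has eigenvalues at most $-1$ throughout, and the gradient at the centre has norm below $1/2$. The maximizer is thus unique and interior. By the implicit function theorem, $V_\sigma$ is smooth. Repeatedly differentiating $\nabla_uF_\sigma=0$ shows that the derivatives of $V_\sigma$ of order at most four are bounded by $K^{O(1)}$.

We have $V_\sigma(0,\theta)=\sum_t\ln(1+S(1+\theta_t)^2)$. Put $s(\theta)=S(1+\theta)^2/(1+S(1+\theta)^2)$. Then $s(0)>0.99$, and $s'(0)$ is a positive constant. The envelope theorem gives
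\begin{align}
\partial_\delta V_\sigma(0,\theta)&=-\sum_ts(\theta_t)\Big(\frac{1+\theta_t}2+\frac18\sum_j(1+\theta_j)(3+\sigma_t\sigma_j)\Big)\nonumber\\
&=C(\theta)-\frac18\Big(\sum_t\sigma_ts(\theta_t)\Big)\Big(\sum_j\sigma_j(1+\theta_j)\Big),\label{first}
\end{align}
where $C$ does not depend on $\sigma$.

\emph{Step 3: comparison of the patterns $\sigma$.} The function $V_\sigma(\delta,\theta)$ is unchanged by $\sigma\mapsto-\sigma$ and by permuting the entries of $\sigma$ and $\theta$ simultaneously. In particular, all balanced $\sigma$ have the same value at $\theta=0$. An unbalanced $\sigma$ has $(\sum_t\sigma_t)^2\ge4$, so by \eqref{first} its value at $\theta=0$ is smaller by at least $\delta/4$. Passing to $\theta=\eta a$ changes each value by at most $\delta/100$ when $c'$ is large. So every unbalanced pattern is worse than every balanced one by at least $\delta/5$.

Now let $\sigma$ be balanced. By the symmetries, the derivatives $\partial_{\theta_t}V_\sigma$ and $\partial^2_{\theta_t}V_\sigma$ at $\theta=0$ depend on neither $t$ nor $\sigma$. For $t\ne j$, the mixed derivative depends only on $\sigma_t\sigma_j$, and so it equals $A(\delta)+B(\delta)\sigma_t\sigma_j$. We have $B(0)=0$, and \eqref{first} gives $B'(0)=-s'(0)/4$. Therefore $B(\delta)\le-\delta s'(0)/8$ for large $c$. Taylor's theorem yields
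\[
V_\sigma(\delta,\eta a)=V_0+\frac{B(\delta)}2\eta^2\Big(\sum_t\sigma_ta_t\Big)^2+O\big(K^{O(1)}\eta^3\max_ta_t^3\big),
\]
where $V_0$ does not depend on $\sigma$.

Let $\Delta=\delta\eta^2s'(0)/16$. For large $c'$ the remainder is at most $\Delta/4$ in absolute value. A solution then has $V_\sigma\ge V_0-\Delta/4$, whereas any other balanced pattern has $V_\sigma\le V_0-3\Delta/4$. So a solution beats every non-solution by at least $\Delta/2$.

Finally, $F^*\le K\ln(1+4S)<11K$. Take $\eps=\Delta/(25K)$, so that $\eps F^*<\Delta/2$ and $\log(1/\eps)$ is polynomial in the input length. If a solution exists, then Step 1 turns any $\eps$-optimal allocation into one, and we can check this directly. \hfill$\square$

\section{Proof of Theorem~\ref{eth}}\label{appeth}
Take a graph on the vertices $0,\dots,\nu-1$ with at least two edges, and let $2\le r\le\nu$. We construct an instance with $L=r+2$ and $n/\eps=\nu^{O(1)}$ whose solution reveals whether the graph has an $r$-clique.

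\emph{Step 1: a quadratic program.} Let $a_i=i+2\nu i^2$. The sum $a_i+a_j$ determines $i+j$ and $i^2+j^2$, and hence the unordered pair $i,j$. Let $\mathcal S=\{s_1<\dots<s_e\}$ be the set of sums that correspond to edges. Introduce variables in $[0,1]$: namely $u_{ij}$ for $1\le i\le r$, $1\le j<\nu$, and $u_{ii'j}$ for $1\le i<i'\le r$, $2\le j\le e$. Put $y_i=\sum_j(a_j-a_{j-1})u_{ij}$ and $\zeta_{ii'}=y_i+y_{i'}$, and define
\begin{align*}
\Phi(u)={}&-(r-1)\sum_{i,j}(a_j^2-a_{j-1}^2)u_{ij}-2\sum_{i<i'}y_iy_{i'}\\
&+\sum_{i<i'}\Big(2s_e\zeta_{ii'}-s_e^2+\sum_{j=2}^e(s_j-s_{j-1})(s_j+s_{j-1}-2\zeta_{ii'})u_{ii'j}\Big).
\end{align*}

Fix $y$. The slopes $a_j+a_{j-1}$ increase with $j$, so $\sum_j(a_j^2-a_{j-1}^2)u_{ij}$ is minimized by filling the $u_{ij}$ in order. The minimum is $y_i^2+\chi(y_i)$, where $\chi(y)=(y-a_{j-1})(a_j-y)$ on $[a_{j-1},a_j]$. The maximum of the last bracket telescopes to
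\[
\max_{s\in\mathcal S}\,(2s\zeta_{ii'}-s^2)=\zeta_{ii'}^2-\operatorname{dist}(\zeta_{ii'},\mathcal S)^2 .
\]
Since $\sum_{i<i'}\zeta_{ii'}^2=(r-1)\sum_iy_i^2+2\sum_{i<i'}y_iy_{i'}$, the maximum of $\Phi$ for this $y$ is
\[
-(r-1)\sum_i\chi(y_i)-\sum_{i<i'}\operatorname{dist}(y_i+y_{i'},\mathcal S)^2 .
\]
If there is an $r$-clique, then $\max\Phi=0$. Conversely, suppose that this expression exceeds $-1/16$. Then each $y_i$ is within $1/8$ of some $a_{j_i}$, and each $y_i+y_{i'}$ is within $1/4$ of $\mathcal S$. By integrality $a_{j_i}+a_{j_{i'}}\in\mathcal S$, so $j_1,\dots,j_r$ form a clique. Thus $\max\Phi\le-1/16$ when there is no $r$-clique.

\emph{Step 2: the network.} Each variable becomes a user $k$ with its own pilot. The user for $u_{ij}$ is in cell $i$ and has $\kappa_k=a_j-a_{j-1}$. The user for $u_{ii'j}$ is in cell $r+1$ and has $\kappa_k=1$. Then
\[
\Phi(u)=c_0+\sum_kc_ku_k-\sum_{l=1}^r\Big(\sum_{\ell(k)=l}\kappa_ku_k\Big)\Big(\sum_{\ell(k)\ne l}B_k^lu_k\Big),
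\]
where all coefficients are integers of magnitude $\nu^{O(1)}$ and $B_k^l\ge0$.

Let $\delta=\nu^{-c}$ for a large constant $c$. Add a cell $0$ with a single user $0$, and let $\kappa_0=\delta^{-2}$. Take $M=N+1$, $D=\delta^{-12}$, $E_k=1$, own gains $b_k=\delta^{-8}$, and weights $w_k=\kappa_k/(G_{\ell(k)}\delta^4)$. For $k\ne0$, the cross gains are
\[
b_k^l=D\delta B_k^l\quad(1\le l\le r,\ l\ne\ell(k)),\qquad b_k^0=D\delta^2(\kappa_k-\delta c_k)\ge0 .
\]
All other cross gains are zero.

Let $O^*$ hide factors $\nu^{O(1)}$ that do not depend on $c$. Put
\[
\xi_l=\frac1D\sum_{\ell(k)\ne l}u_kb_k^l,\qquad\tilde u_k=u_k\frac{(1-u_k)b_k}{1+(1-u_k)b_k}.
\]
Then $\xi_0=O^*(\delta^2)$, and $\xi_l=O^*(\delta)$ for the other cells. For both detectors, \eqref{xh} gives $\SINR_k=G_l\delta^4\tilde u_k/(1+\xi_l+O(N\delta^4))$ with $l=\ell(k)$. Hence
\[
w_k\ln(1+\SINR_k)=\kappa_k\tilde u_k(1-\xi_l)+O\big(\kappa_k(\xi_l^2+N\delta^4)\big)=\kappa_k\tilde u_k(1-\xi_l)+O^*(\delta^2),
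\]
and this includes $k=0$. Using $\tilde u_0\le1$ and $\tilde u_k\le u_k$, we obtain
\[
F\le\delta^{-2}(1-\xi_0)+\sum_{k\ne0}\kappa_ku_k(1-\xi_{\ell(k)})+O^*(\delta^2)=\delta^{-2}+\delta(\Phi(u)-c_0)+O^*(\delta^2).
\]

If $u_k\le1-\delta^4$, then $\tilde u_k\ge(1-\delta^4)u_k$. The bound is therefore attained up to $O^*(\delta^2)$ by scaling a maximizer of $\Phi$ by $1-\delta^4$ and taking $u_0=1-\delta^4$. For large $c$, it follows that $F^*\le2\delta^{-2}$ and
\[
\big|F^*-\delta^{-2}-\delta(\max\Phi-c_0)\big|\le\delta/100 .
\]
Let $\eps=\delta^3/100$. The value of an $\eps$-optimal allocation, minus $\delta^{-2}-\delta c_0$, is at least $-0.03\delta$ if there is an $r$-clique. It is at most $-0.05\delta$ otherwise. An algorithm as in the theorem would thus decide the clique problem in time $\psi(r+2)\nu^{o(r)}$, up to a polynomial factor, contradicting ETH. \hfill$\square$

\section{Proof of Theorem~\ref{maxmin}}\label{appmin}
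Given positive integers $a_1,\dots,a_K$ with sum $3A$, it is NP-complete to decide whether they split into three parts of sum $A$. (Add an item of size $A$ to an instance of \textsc{Partition} \cite{GJ} with total $2A$.)

Let $\omega=1/(CA)$ for a large constant $C$, and take $D=\omega^{-10}$, $M=K+2$ and $E_k=1$. For each $c\in\mathbb Z_3$ there are two cells, $c$ and $c'$. The users and their SINR targets $1/w_k$ are as follows.
\begin{itemize}
\item Cell $c$ has a \emph{sender} $(c,t)$ on each pilot $t=1,\dots,K$. Its gain is $D$ at its own BS, $4a_tD$ at BS $c'$, and $5a_tD$ at BS $(c-1)'$. Its target is $1$.
\item Cell $c'$ has a \emph{filler} on each of these pilots, with own gain $1$ and target $D^{-3}$.
\item Cell $c'$ also has a \emph{probe} on pilot $0$, with own gain $D$ and target $(1+13A/2+1/1200)^{-1}$.
\end{itemize}
All other gains are zero. Note that $G_c=2$ and $G_{c'}=1$.

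\emph{If all targets are met, a partition exists.} A sender has $\SINR\le2u$, so $u\ge1/2$ and $v>0$. Put $\theta_{ct}=4v_{c,t}/(4v_{c,t}+5v_{c+1,t})$. In \eqref{level} at BS $c'$, the residual factor of sender $(c,t)$ is at least $1-\theta_{ct}$, and that of sender $(c+1,t)$ is at least $\theta_{ct}$. Hence
\begin{equation}\label{monitor}
I_{c'}/D\ge1+\tfrac12\sum_ta_t\big(4(1-\theta_{ct})+5\theta_{ct}\big)=1+6A+\tfrac12\sum_ta_t\theta_{ct}.
\end{equation}
The probe has $\SINR\le D/I_{c'}$. Its target therefore forces $\sum_ta_t\theta_{ct}\le A+1/600$ for each $c$.

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $\theta_{0t},\theta_{1t},\theta_{2t}$. Since $\prod_c\theta_{ct}/(1-\theta_{ct})=64/125$, we have $1-e_1+e_2-e_3=\frac{125}{64}e_3$. Together with $e_3\le e_2/3$, this gives $e_1\ge1+e_2/64$. Summing with the weights $a_t$ gives $\sum_ta_te_2(t)\le192/600$.

The largest of the three $\theta_{ct}$ is at least $1/3$. The other two thus sum to at most $3e_2$, so the largest is at least $1-3e_2$. Assign item $t$ to a part $c$ with the largest $\theta_{ct}$. Each part has sum at most $A+1/600+576/600<A+1$. By integrality, all three sums equal $A$.

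\emph{If a partition exists, the optimum is at least $1+\omega$.} Give every sender $u=1/2+\omega$. For an item $t$ in part $c$, take $(v_{c,t},v_{c+1,t},v_{c+2,t})=(\omega,\omega^3,\omega^2)$. Then $\theta_{ct}=1-O(\omega)$, and the other two $\theta$'s of that item are $O(\omega)$. Give the fillers $u=v=1/2$, and give the probes $u=1-\omega$ and $v=\omega$.

Every sender and probe has $vb\ge\omega^{-7}$ at each BS that hears it. Consequently:
\begin{itemize}
\item A sender has $\SINR=(1+2\omega)(1-O(K\omega^7))$.
\item The bound \eqref{monitor} is tight up to $O(A\omega)$, so a probe has $\SINR=(1-O(\omega))/(1+13A/2)$.
\item A filler has $\SINR=\Omega(A^{-2}D^{-2})$.
\end{itemize}
For large $C$, each of these exceeds its target by at least the factor $1+\omega$.

With $\eps=\omega/2$, an $\eps$-optimal allocation therefore meets all targets if and only if a partition exists. \hfill$\square$

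\end{document}
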